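\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf\large Short proofs of global second order regularity\\
for systems of $p$-Laplacian type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Beir\~ao da Veiga and Crispo on the
second derivatives, up to the boundary, of solutions to the Dirichlet problem
for systems with $p$-structure. For $1<p\le2$, including the singular case,
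$W^{2,q}$-regularity follows from one pointwise inequality and the contraction
principle. For $p>2$, in the cubic domain, $W^{2,2}$-regularity follows from
tangential differences and an inequality for pairs of matrices, for the full
and the symmetric gradient at once.
\end{abstract}

\section{Introduction}

This note deals with the Dirichlet problem for two systems in three space
variables, the \emph{full gradient case}
\begin{equation}\label{full}
-\nabla\cdot S(\nabla u)=f
\end{equation}
and the \emph{symmetric gradient case}
\begin{equation}\label{sym}
-\nabla\cdot S(\cD u)=f .
\end{equation}
Here $\cD u=\frac12(\nabla u+\nabla u^T)$ and
\[
S(A)=(\mu+|A|)^{p-2}A,\qquad S(0)=0,\qquad p>1,\quad \mu\ge0 .
\]
Beir\~ao da Veiga and Crispo \cite{BC1} established three theorems on the
integrability of $D^2u$ up to the boundary: one for $p>2$, one giving
$W^{2,2}$ for $p\le2$, and one giving $W^{2,q}$ for $p\le2$. We prove all
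three at full strength. The statements are not new; our aim is to simplify
the proofs.

For $p<2$, the argument in \cite{BC1} uses interior difference quotients, a
linear system with mollified coefficients, and three passages to the limit.
Its authors shortened it in \cite{BC2}, which is the simplest proof known to
us and the closest to ours. There the system is put in non-divergence form
and solved for $\mu>0$ by Schauder's fixed point theorem. This requires
proving that the nonlinear second order term is weakly continuous. The case
$\mu=0$ is reached afterwards. Crispo and Maremonti \cite{CM} treat the
non-divergence form by a Galerkin scheme and Brouwer's theorem. For the
$W^{1,2}$-regularity of the stress $S(\nabla u)$, see \cite{CiM,BCDM}.
System \eqref{sym} was studied near a flat boundary, for $p<2$, by Seregin and
Shilkin \cite{SS}. Curved boundaries are treated in \cite{BR} and, for all
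$p>1$ and $f\in W^{1,p'}_0$, in \cite{BD}.

\smallskip
\emph{Case $p\le2$.} We keep the divergence form, and with it monotonicity.
The a priori estimate of \cite{BC1} holds for the operators
$-\Delta v-t\,\nabla\cdot S(\nabla v)$ with a constant independent of
$t\ge0$, and the same is true of the energy estimate for the difference of two
solutions. If $S$ is Lipschitz, these two facts carry solvability in $W^{2,q}$
from $t=0$ to every $t$, in steps of fixed length, by the contraction
principle. A single limit then covers all $q$ and all $\mu\ge0$. Neither a
topological fixed point theorem nor a continuity property of the second order
term is needed.

The devices involved are classical. The steps in $t$ are the method of
continuity \cite[Section 5.2]{GT}. Contracting in a weak norm on a ball of a
stronger norm is familiar from Kato's work \cite{Ka}. Iterations controlled
both in the energy norm and in a stronger one underlie Koshelev's theory
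\cite{Ko} of systems whose ellipticity matrix has a small spread of
eigenvalues, an assumption not available here. The term $-\eta\Delta v$ in
the approximating system is taken from \cite{BC1}.

\smallskip
\emph{Case $p>2$.} As in \cite{BC1}, we estimate the tangential derivatives
first and then recover $\pa^2_{33}u$ from the system. In \cite{BC1} this is
done by expanding the equations and showing that a $3\times3$ matrix is
positive definite, a computation which presupposes that $\pa^2_{33}u$ exists.
We replace it by the finite difference inequality \eqref{two} below, which
gives the existence of $\pa^2_{33}u$ together with its bound. No interior
regularity, approximation or Korn inequality in $L^p$ is used.

\section{Notation and main results}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$, and let
$Q=(0,1)^3$. All functions on $Q$ are extended with period $1$ in $x_1$ and
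$x_2$, and Sobolev spaces on $Q$ are understood in this periodic sense. The
boundary of $Q$ then consists of the faces $x_3=0$ and $x_3=1$. On either
domain, $V_p$ is the space of $\R^3$-valued $W^{1,p}$ fields that vanish on
the boundary. The norms of $L^q$ and $W^{2,q}$ are $\|\cdot\|_q$ and
$\|\cdot\|_{2,q}$, and $\|\cdot\|=\|\cdot\|_2$. Vectors, matrices and $D^2u$
carry the Euclidean norm, and $(\nabla u)_{ij}=\pa_ju_i$.

\begin{definition}
Let $f\in V_p'$. A field $u\in V_p$ is a \emph{weak solution} of \eqref{full} if
\begin{equation}\label{weak}
\int S(\nabla u)\cdot\nabla\vp\,dx=\int f\cdot\vp\,dx
\qquad\text{for all }\vp\in V_p .
\end{equation}
For \eqref{sym}, replace $\nabla$ by $\cD$.
\end{definition}

Weak solutions are unique because $S$ is strictly monotone. For $\nu>0$ the
map $S_\nu(A)=(\nu+|A|)^{p-2}A$ is of class $C^1$, and
\begin{equation}\label{der}
S_\nu'(A)B=(\nu+|A|)^{p-2}
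\Big(B+(p-2)\,\frac{(A\cdot B)\,A}{(\nu+|A|)\,|A|}\Big),
\end{equation}
where the fraction is zero if $A=0$. Thus $S_\nu'(A)$ is symmetric, with
eigenvalues between $(\nu+|A|)^{p-2}$ and $(p-1)(\nu+|A|)^{p-2}$.

\begin{theorem}\label{T1}
Let $p>2$, $\mu>0$ and $f\in L^2(Q)$. If $u\in V_p(Q)$ is a weak solution of
\eqref{full} or of \eqref{sym}, then $u\in W^{2,2}(Q)$ and
\[
\|D^2u\|\le C\,\mu^{2-p}\,\|f\|,
\]
where $C$ depends only on $p$.
\end{theorem}

For $p\le2$ we need the linear theory. Let $2\le q<\infty$ and
$X_q=W^{2,q}\cap V_2$. The Laplacian is an isomorphism of $X_q(\Omega)$ onto
$L^q(\Omega)$; see \cite[Theorem 9.15 and Lemma 9.17]{GT}. Let $K_q$ be the
least constant such that
\begin{equation}\label{CZ}
\|D^2v\|_q\le K_q\,\|\Delta v\|_q\qquad\text{for all }v\in X_q .
\end{equation}
If $\Omega$ is convex, then $K_2\le1$; see \cite[Section 3.1]{Gr}. On $Q$,
expansion in the functions $e^{2\pi i(k_1x_1+k_2x_2)}\sin(\pi lx_3)$ shows that
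$\Delta:X_2\to L^2$ is an isomorphism and that $K_2=1$. Put
\[
r(q)=\frac{3q}{3-(3-q)(2-p)}\quad\text{if }q<3,
\qquad r(q)=q\quad\text{if }q>3 .
\]
Then $1/r(q)\le (p-1)/q+(2-p)/3\le 1-1/p+1/3$, so that
$L^{r(q)}\subset V_p'$ by Sobolev's embedding.

\begin{theorem}\label{T2}
Let $1<p\le2$, $\mu\ge0$, $2\le q<\infty$ and $q\ne3$, and assume that
$(2-p)K_q<1$. If $f\in L^{r(q)}(\Omega)$, then the weak solution $u$ of
\eqref{full} belongs to $W^{2,q}(\Omega)$, and
\begin{equation}\label{est}
\|u\|_{2,q}\le C\Big(\mu^{2-p}\,\|f\|_q+\|f\|_{r(q)}^{\frac1{p-1}}\Big),
\end{equation}
where $C$ depends only on $p$, $q$ and $\Omega$, and $0^0=1$. For $q=2$ the
same holds with $Q$ in place of $\Omega$.
\end{theorem}

\begin{corollary}\label{C}
In a convex $\Omega$, or in $Q$, the conclusion with $q=2$ and
$r(2)=6/(p+1)$ holds for every $p\in(1,2]$. If the hypotheses of
Theorem \ref{T2} hold with $q>3$, then $u\in C^{1,1-3/q}(\overline\Omega)$.
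\end{corollary}

\begin{remark}
Theorem \ref{T1} is Theorem 2.1 of \cite{BC1}. Theorem \ref{T2} and
Corollary \ref{C} contain Theorems 2.2 and 2.3 and Corollary 2.1 of that
paper. For $q>2$, \cite{BC1} assumes $(2-p)\max\{K_2,K_q\}<1$. As in
\cite{BC2}, the condition on $K_2$ is not needed.
\end{remark}

\section{$W^{2,2}$-regularity in the cube: $p>2$, $\mu>0$}

For a matrix $A$, let $\Pi A=A$ in the case \eqref{full} and
$\Pi A=\frac12(A+A^T)$ in the case \eqref{sym}. Let $A_*$ be $A$ with its
third column replaced by zero.

\begin{lemma}\label{alg}
Given matrices $A$ and $B$, set $T=S(\Pi A)-S(\Pi B)$ and
\[
m=\int_0^1\big(\mu+|\Pi(B+\theta(A-B))|\big)^{p-2}\,d\theta\ \ge\ \mu^{p-2}.
\]
Then
\begin{gather}
m\,|\Pi(A-B)|^2\le T\cdot(A-B),\label{one}\\
|(A-B)e_3|\le\frac2m\,|Te_3|+2(p-1)\,|A_*-B_*| .\label{two}
\end{gather}
\end{lemma}

\begin{proof}
Integrating \eqref{der} along the segment gives $T=M\,\Pi(A-B)$, where $M$ is
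symmetric with eigenvalues in $[m,(p-1)m]$. Since $\Pi$ is an orthogonal
projection and $\Pi T=T$, we get \eqref{one}. Now let $z=(A-B)e_3$ and
$Z=\Pi(z\otimes e_3)$. Then $\frac12|z|^2\le|Z|^2\le|z|^2$,
$T\cdot Z=z\cdot Te_3$ and $\Pi(A-B)=Z+\Pi(A_*-B_*)$. Hence
\begin{align*}
\tfrac12m|z|^2\le MZ\cdot Z&=z\cdot Te_3-M\,\Pi(A_*-B_*)\cdot Z\\
&\le|z|\,\big(|Te_3|+(p-1)\,m\,|A_*-B_*|\big).\qedhere
\end{align*}
\end{proof}

Let $u$ be as in Theorem \ref{T1}, and write
\[
E=\Pi\nabla u,\qquad a=(\mu+|E|)^{p-2},\qquad\sigma=S(E)=aE .
\]
In both cases $\int_Q\sigma\cdot\nabla\vp\,dx=\int_Qf\cdot\vp\,dx$ for all
$\vp\in V_p(Q)$.

We use two standard facts. First, for $w\in V_2(Q)$, integration by parts and
density give $2\|\cD w\|^2=\|\nabla w\|^2+\|\nabla\cdot w\|^2$, so that
$\|\nabla w\|\le\sqrt2\,\|\Pi\nabla w\|$. Second, $w\in L^1(Q)$ has a weak
derivative $\pa_jw\in L^1(Q)$ if and only if some representative of $w$ is
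absolutely continuous on almost every segment parallel to $e_j$, with
derivative in $L^1(Q)$. The two derivatives then coincide.

\begin{lemma}\label{tan}
For $s=1,2$ we have $\pa_s\nabla u\in L^2(Q)$, $\pa_s\sigma\in L^1(Q)$, and
\[
\|\pa_s\nabla u\|\le2\mu^{2-p}\|f\|,\qquad
|\pa_s\sigma|\le(p-1)\,a\,|\pa_s\nabla u|\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $\delta$ and $\delta^-$ be the forward and backward difference quotients
with step $he_s$. Test with $\vp=-\delta^-\delta u$, and apply \eqref{one} with
$A=\nabla u(x+he_s)$ and $B=\nabla u(x)$. This gives
\[
\mu^{p-2}\|\delta E\|^2\le\int_Qm\,|\delta E|^2\,dx
\le\int_Q\delta\sigma\cdot\nabla\delta u\,dx
\le\|f\|\,\|\nabla\delta u\|\le\sqrt2\,\|f\|\,\|\delta E\| .
\]
Thus $\|\nabla\delta u\|\le2\mu^{2-p}\|f\|$, which proves the first estimate,
and $\int_Qm|\delta E|^2\,dx$ is bounded independently of $h$.

It follows that $E$ is absolutely continuous on almost every segment parallel
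to $e_s$. So is $\sigma=S(E)$, and $|\pa_s\sigma|\le(p-1)a|\pa_sE|$ by
\eqref{der}. As $h\to0$ we have $m\to a$ and $\delta E\to\pa_sE$ a.e., so
$a|\pa_sE|^2\in L^1$ by Fatou's lemma. Since $a\in L^1$, the Cauchy--Schwarz
inequality gives $\pa_s\sigma\in L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $G=|\pa_1\nabla u|+|\pa_2\nabla u|$. By Lemma \ref{tan} and the identity
$\pa_3(\sigma e_3)=-f-\pa_1(\sigma e_1)-\pa_2(\sigma e_2)$, the weak
derivatives $\pa_3(\sigma e_3)$ and $\pa_3(\nabla u)_*$ are integrable, and
\[
|\pa_3(\sigma e_3)|\le|f|+(p-1)\,a\,G,\qquad|\pa_3(\nabla u)_*|\le G .
\]
Hence, on almost every vertical segment, $\sigma e_3$ and $(\nabla u)_*$ agree
outside a null set with absolutely continuous functions. Apply \eqref{two} to
$A=\nabla u(y)$ and $B=\nabla u(x)$, for points $x,y$ of the segment outside
this null set. Since $m\ge\mu^{p-2}$, the field $\pa_3u$ also agrees there
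with an absolutely continuous function. In particular $m\to a(x)$ as $y\to x$.
Dividing \eqref{two} by $|y-x|$ and letting $y\to x$, we obtain, almost
everywhere,
\[
|\pa^2_{33}u|\le\frac2a\,|\pa_3(\sigma e_3)|+2(p-1)\,|\pa_3(\nabla u)_*|
\le2\mu^{2-p}|f|+4(p-1)\,G .
\]
The right-hand side is in $L^2(Q)$, so $\pa^2_{33}u$ is a weak derivative.
All other second derivatives are bounded by $G$, and
$\|G\|\le4\mu^{2-p}\|f\|$.
\end{proof}

\section{Strong solutions of an approximating system: $p\le2$}

Let $p$, $q$ and the domain be as in Theorem \ref{T2}, and put
$\gamma=1-(2-p)K_q\in(0,1]$. Fix $\nu>0$ and let $\lambda=\nu^{p-2}$. By
\eqref{der}, the map $S_\nu$ is monotone and $\lambda$-Lipschitz. For
$v\in X_q$ and $t\ge0$ set
\[
L_tv=-\Delta v-t\,\nabla\cdot S_\nu(\nabla v),\qquad
b=(\nu+|\nabla v|)^{p-2}\le\lambda .
\]

\begin{lemma}\label{apriori}
For all $v\in X_q$ and $t\ge0$,
\begin{equation}\label{ap}
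\gamma\,\|\Delta v\|_q\le\Big\|\frac{L_tv}{1+tb}\Big\|_q ,\qquad
\|\nabla\cdot S_\nu(\nabla v)\|_q\le2\lambda\,\|\Delta v\|_q .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule and \eqref{der},
\[
\nabla\cdot S_\nu(\nabla v)=b\,(\Delta v+R),\qquad
R=(p-2)\,\frac{(\nabla v)\,\nabla|\nabla v|}{\nu+|\nabla v|}.
\]
Since $\big|\nabla|\nabla v|\big|\le|D^2v|$, we have $|R|\le(2-p)|D^2v|$, and
so $\|R\|_q\le(1-\gamma)\|\Delta v\|_q$ by \eqref{CZ}. This gives the second
estimate. The first follows from
\[
-\Delta v=\frac{L_tv}{1+tb}+\frac{tb}{1+tb}\,R .\qedhere
\]
\end{proof}

\begin{proposition}\label{onto}
For every $t\ge0$, the operator $L_t$ maps $X_q$ onto $L^q$.
\end{proposition}

\begin{proof}
This is true for $t=0$. It therefore suffices to show that, if $L_t$ is onto
and $0<h\le\gamma/(4\lambda)$, then $L_{t+h}$ is onto. Given $g\in L^q$, let
\[
\mathcal B=\{v\in X_q:\ \gamma\|\Delta v\|_q\le2\|g\|_q\}.
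\]
This ball is weakly compact in $X_q$, hence complete for the distance
$\|\nabla(v_1-v_2)\|$. For $v\in\mathcal B$, choose $w=\Phi(v)\in X_q$ with
\[
L_tw=g+h\,\nabla\cdot S_\nu(\nabla v).
\]
By \eqref{ap},
\[
\gamma\|\Delta w\|_q\le\|g\|_q+2\lambda h\,\|\Delta v\|_q\le2\|g\|_q ,
\]
so $\Phi$ maps $\mathcal B$ into itself. Next, subtract the equations for
$w_1=\Phi(v_1)$ and $w_2=\Phi(v_2)$, and test with $w_1-w_2$. The term
containing $t$ is nonnegative because $S_\nu$ is monotone. Therefore
\[
\|\nabla(w_1-w_2)\|\le h\,\|S_\nu(\nabla v_1)-S_\nu(\nabla v_2)\|
\le\tfrac14\,\|\nabla(v_1-v_2)\| .
\]
Thus $\Phi$ is a contraction, and its fixed point satisfies $L_{t+h}v=g$.
\end{proof}

\section{$W^{2,q}$-regularity: $q\ge2$, $p\le2$}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $0<\eta\le1$. Note that $f\in L^q$, since $r(q)\ge q$.
Proposition \ref{onto}, with $\nu=\mu+\eta$, $t=1/\eta$ and right-hand side
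$tf$, provides $v_\eta\in X_q$ such that
\begin{equation}\label{app}
-\eta\,\Delta v_\eta-\nabla\cdot S_{\mu+\eta}(\nabla v_\eta)=f .
\end{equation}
Let $q^*=3q/(3-q)$ if $q<3$, and $q^*=\infty$ if $q>3$. Then
$1/q=1/r(q)+(2-p)/q^*$, and $\|\nabla v\|_{q^*}\le C\|\Delta v\|_q$ on $X_q$
by Sobolev's embedding. Since
$t/(1+tb)\le1/b\le\nu^{2-p}+|\nabla v_\eta|^{2-p}$, the first estimate in
\eqref{ap} and H\"older's inequality give
\[
\gamma\,\|\Delta v_\eta\|_q\le\nu^{2-p}\|f\|_q
+C\,\|\Delta v_\eta\|_q^{2-p}\,\|f\|_{r(q)} .
\]
As $2-p<1$, Young's inequality yields
\begin{equation}\label{unif}
\|v_\eta\|_{2,q}\le C\,\|\Delta v_\eta\|_q
\le C\Big((\mu+\eta)^{2-p}\|f\|_q+\|f\|_{r(q)}^{\frac1{p-1}}\Big),
\end{equation}
with constants independent of $\mu$ and $\eta$.

Along a sequence $\eta\to0$, we therefore have $v_\eta\rightharpoonup v$ in
$X_q$, and $\nabla v_\eta\to\nabla v$ in $L^2$ and almost everywhere. Since
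$|S_{\mu+\eta}(A)|\le|A|^{p-1}\le1+|A|$, it follows that
$S_{\mu+\eta}(\nabla v_\eta)\to S(\nabla v)$ almost everywhere and in $L^2$,
also when $\mu=0$. Passing to the limit in \eqref{app}, we see that $v$
satisfies \eqref{weak} for $\vp\in V_2$. By density it does so for all
$\vp\in V_p$, because $S(\nabla v)\in L^{p'}$ and $f\in V_p'$. By uniqueness
$v=u$, and \eqref{est} follows from \eqref{unif} by weak lower semicontinuity.
\end{proof}

Corollary \ref{C} follows from the bound $K_2\le1$ and from Morrey's
embedding.

\begin{thebibliography}{99}
\small

\bibitem{BCDM} A.~Kh.~Balci, A.~Cianchi, L.~Diening and V.~Maz'ya,
\emph{A pointwise differential inequality and second-order regularity for
nonlinear elliptic systems}, arXiv:2102.09423.

\bibitem{BD} L.~Behn and L.~Diening, \emph{Global regularity for nonlinear
systems with symmetric gradients}, arXiv:2310.17310.

\bibitem{BC1} H.~Beir\~ao da Veiga and F.~Crispo, \emph{On the global
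regularity for nonlinear systems of the $p$-Laplacian type}, arXiv:1008.3262.

\bibitem{BC2} H.~Beir\~ao da Veiga and F.~Crispo, \emph{On the global
$W^{2,q}$ regularity for nonlinear $N$-systems of the $p$-Laplacian type in
$n$ space variables}, Nonlinear Anal. 75 (2012), 4346--4354; arXiv:1201.2604.

\bibitem{BR} L.~C.~Berselli and M.~R\r{u}\v{z}i\v{c}ka, \emph{Global
regularity for systems with $p$-structure depending on the symmetric
gradient}, arXiv:1712.02649.

\bibitem{CiM} A.~Cianchi and V.~Maz'ya, \emph{Optimal second-order regularity
for the $p$-Laplace system}, arXiv:1810.08144.

\bibitem{CM} F.~Crispo and P.~Maremonti, \emph{Higher regularity of solutions
to the singular $p$-Laplacean system}, arXiv:1209.1957.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains},
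Pitman, 1985.

\bibitem{Ka} T.~Kato, \emph{Quasi-linear equations of evolution, with
applications to partial differential equations}, Lecture Notes in Math. 448,
Springer, 1975, 25--70.

\bibitem{Ko} A.~I.~Koshelev, \emph{Regularity of solutions of quasi-linear
elliptic systems}, Russian Math. Surveys 33:4 (1978), 1--52.

\bibitem{SS} G.~A.~Seregin and T.~N.~Shilkin, \emph{Regularity for minimizers
of some variational problems in plasticity theory}, Zap. Nauchn. Sem. POMI 243
(1997), 270--298; J. Math. Sci. 99 (2000), 969--988.

\end{thebibliography}

\end{document}
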